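\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\spec}{\operatorname{sp}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}

\title[Positive angles and off-diagonal corners]
{Positive angles and off-diagonal corners in C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Anoussis, Katavolos and Todorov
describing the C*-algebras which are generated by projections and in which
any two projections make a positive angle. It rests on the observation that
a projection $p\in\cl A$ makes a positive angle with all others exactly when
$x^*x$ has finite spectrum for every $x\in(1-p)\cl Ap$. Such a projection is
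a finite rank perturbation of a central one.
\end{abstract}

\maketitle

\section{Introduction}

A C*-algebra has the \emph{positive angle property} if the angle between any
two of its projections is positive. Topping \cite{to} showed that a von
Neumann algebra with this property splits into an abelian and a
finite-dimensional summand. Lazar \cite{laz} studied the AF algebras whose
finite-dimensional *-subalgebras form a directed set. Anoussis, Katavolos
and Todorov \cite{akt} proved that these two properties coincide. Their main
result \cite[Theorem 4.6]{akt} describes the algebras which have them and are
generated by projections, both as sums of compact and central elements and
as extensions with central Busby invariant.

The only earlier proof of that result known to us is the original one. It
starts from Pedersen's description \cite{ped} of the C*-algebra generated by
two projections. It then produces minimal projections, identifies them in the
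reduced atomic representation, and corrects a given projection one
irreducible summand at a time. The converse decomposes an algebra of compact
operators into elementary summands and uses the triviality of the centre of
the Calkin algebra \cite{cal}.

The proof below needs none of these steps. Both directions are read off from
the corner $(1-p)\cl Ap$ of a single projection $p$. Apart from textbook
material, we quote only Ylinen's theorem \cite{yl} on compact elements. It is
also used in \cite{akt}, and serves to pass between compact elements and
compact operators.

In Section 2 we express positivity of the angles at $p$ as a condition on the
corner. In Section 3 we deduce from this condition that $p$ differs from a
central projection by an element of finite rank; the central projection is
obtained in one step, as a central support. In these two sections the algebra
is arbitrary. Section 4 contains the structure theorem (Theorem \ref{main}).
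In Section 5, which is not needed for that theorem, we recover the
equivalence with the directed set and sublattice properties.

\vspace{2ex}

\noindent\textbf{Notation} We write $\cl P(\cl A)$ for the set of projections
of a C*-algebra $\cl A$ and $\cl Z(\cl A)$ for its centre. Algebras need not
be unital or separable, and may be zero. Unless we say otherwise, $\cl A$ acts
on the space $H_u$ of its universal representation, so that
$\cl A''=\cl A^{**}$. The projections $p^\perp=1-p$, $p\wedge q$, $p\vee q$
and the spectrum $\spec(a)$ are taken in $\cl A''$; passing to another faithful
representation, or to a subalgebra, can alter a spectrum only at $0$. For
$p\in\cl P(\cl A)$, the corner
$$p^\perp\cl Ap=\{x\in\cl A: xp=x,\ px=0\}$$
is a closed subspace of $\cl A$. Square brackets denote linear span.

\section{Angles}

As in \cite{akt}, the cosine of the angle between $p,q\in\cl P(\cl A)$ is
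$$c(p,q)=\|(p-p\wedge q)(q-p\wedge q)\|,$$
and the positive angle property means that $c(p,q)<1$ for all such $p,q$.
The C*-identity gives $c(p,q)^2=\|pqp-p\wedge q\|$, and $p\wedge q$ is the
spectral projection of the positive contraction $pqp$ for the set $\{1\}$.
This yields the familiar criterion
\begin{equation}\label{crit}
c(p,q)<1\iff 1\text{ is not an accumulation point of }\spec(pqp).
\end{equation}

\begin{proposition}\label{corner}
For a projection $p$ in a C*-algebra $\cl A$, the following are equivalent:

(a) $c(p,q)<1$ for every $q\in\cl P(\cl A)$;

(b) $\spec(x^*x)$ is finite for every $x\in p^\perp\cl Ap$;

(c) $\spec(pqp)$ is finite for every $q\in\cl P(\cl A)$.
\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b) Suppose that $x\in p^\perp\cl Ap$ and that $\spec(x^*x)$
has an accumulation point $\lambda$. Put
$y=\varepsilon x(x^*x-\lambda)\in p^\perp\cl Ap$, with $\varepsilon>0$ so small
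that $\|y\|\le1$. Then $y^*y=\phi(x^*x)$, where
$\phi(t)=\varepsilon^2t(t-\lambda)^2$. Since $\phi$ is finite-to-one and
$\phi(\lambda)=0$, the spectrum of $y^*y$ accumulates at $0$.

We have $y^*y\le p$, so we may define
$$w=(p-y^*y)^{1/2}+y\in\cl A.$$
The first summand lies in $p\cl Ap$ and $py=0$, so $w^*w=p$. Hence $q=ww^*$ is
a projection in $\cl A$, and $pqp=p-y^*y$. Thus $\spec(pqp)$ accumulates at
$1$, and (a) fails by \eqref{crit}.

\smallskip

(b)$\Rightarrow$(c) For $x=p^\perp qp$ we have $x^*x=pqp-(pqp)^2$. So the
polynomial $t-t^2$ takes finitely many values on $\spec(pqp)$, which is
therefore finite.

\smallskip

(c)$\Rightarrow$(a) This follows from \eqref{crit}.
\end{proof}

\begin{remark}
The projection $ww^*$ is modelled on the usual $2\times2$ matrix form of a
pair of projections \cite{hal}. With $p$ ranging over all projections, the
equivalence of (a) and (c) is part of \cite[Theorem 3.6]{akt}. The advantage
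of (b) is that it concerns a closed linear space, in which we may sum series.
\end{remark}

\section{Central projections}

The following lemma is classical (see \cite{kap}); we include its proof for
completeness.

\begin{lemma}\label{fd}
A unital C*-algebra $\cl B$ in which every positive element has finite
spectrum is finite-dimensional.
\end{lemma}

\begin{proof}
There is no infinite orthogonal sequence $(r_n)$ of nonzero projections in
$\cl B$, since $\sum2^{-n}r_n$ would have infinite spectrum. A projection
which is not a finite orthogonal sum of minimal ones splits into two nonzero
projections, one of which is again not such a sum; iterating would produce a
sequence $(r_n)$. Hence $1=e_1+\dots+e_m$ with each $e_i$ minimal. Positive
elements are linear combinations of their spectral projections, which lie in
$\cl B$, so $e_i\cl Be_i=\bb Ce_i$. If $x,y\in e_i\cl Be_j$ and $\|x\|=1$,
then $xx^*=e_i$ and $y=x(x^*y)\in\bb Cx$. Thus $\dim\cl B\le m^2$.
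\end{proof}

\begin{proposition}\label{central}
Let $p\in\cl P(\cl A)$ satisfy the conditions of Proposition \ref{corner}.
Then there are projections $z\in\cl Z(\cl A)$ and $g\in\cl A$ such that
$g\cl Ag$ is finite-dimensional and $p-z\in g\cl Ag$.
\end{proposition}

\begin{proof}
Choose nonzero partial isometries $v_1,v_2,\dots$ in $p^\perp\cl Ap$, with
mutually orthogonal initial projections and mutually orthogonal final
projections, for as long as this is possible. The process stops: otherwise
$x=\sum2^{-n}v_n$ would lie in $p^\perp\cl Ap$ and
$x^*x=\sum4^{-n}v_n^*v_n$ would have infinite spectrum. Let $v$ be the sum
of the $v_n$ (zero if there are none), and put
$$e=v^*v\le p,\qquad f=vv^*\le p^\perp,\qquad g=e+f.$$
Then
\begin{equation}\label{max}
(p^\perp-f)\,\cl A\,(p-e)=0.
\end{equation}
Indeed, a nonzero element $x$ of this space lies in $p^\perp\cl Ap$, so
$\spec(x^*x)$ is finite. The partial isometry in the polar decomposition of
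$x$ then belongs to $\cl A$, and it would prolong the sequence $(v_n)$.

Each positive $a\in e\cl Ae$ equals $x^*x$ for $x=va^{1/2}\in p^\perp\cl Ap$.
By Lemma \ref{fd}, $\cl B=e\cl Ae$ is finite-dimensional, and hence so is
$$g\cl Ag=\cl B+v\cl B+\cl Bv^*+v\cl Bv^*.$$
In particular $g\cl Ag$ is weakly closed, so $g\cl A''g=g\cl Ag$.

Let $z\in\cl A'\cap\cl A''$ be the central support of $p-e$, that is, the
projection onto the closure of $[\cl A(p-e)H_u]$. By \eqref{max}, $z$ is
orthogonal to $p^\perp-f$, and so
$$p-e\le z\le p+f.$$
Thus $z-(p-e)$ is a projection in $\cl A''$ dominated by $g$, and therefore
lies in $g\cl Ag$. It follows that $p-z\in g\cl Ag$ and
$z\in\cl A\cap\cl A'=\cl Z(\cl A)$.
\end{proof}

\begin{remark}
Proposition \ref{central} replaces \cite[Proposition 4.5]{akt}, where $\cl A$
is assumed to be generated by projections and to have the positive angle
property. The idea of excluding infinite orthogonal families of partial
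isometries between $p$ and $p^\perp$ comes from
\cite[Proposition 4.3]{akt}. Relation \eqref{max} is the analogue for a corner
of Kadison's condition for an extreme point of the unit ball
\cite[Theorem 1]{kad}. Related finiteness results are known for JB*-triples
of finite rank \cite{blpr} and for derivations whose values have finite
spectrum \cite{bs,bre}; for finite-dimensional corners, compare
\cite[Lemma 33]{mori}. None of these results is used here.
\end{remark}

\section{The Positive Angle Property}

By a \emph{C*-algebra of compact operators} we mean a C*-algebra admitting a
faithful representation by compact operators. By the spectral theorem, such
an algebra is generated by its projections.

An element $a\in\cl A$ is \emph{compact} if $x\mapsto axa$ is a compact
operator on $\cl A$. The set of compact elements is denoted by
$\cl K(\cl A)$; it clearly contains $g\cl Ag$ whenever $g\in\cl P(\cl A)$ and
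$g\cl Ag$ is finite-dimensional. Ylinen's theorem \cite{yl} states that
\emph{every C*-algebra $\cl A$ has a faithful representation $\pi$ such that
$a\in\cl K(\cl A)$ if and only if $\pi(a)$ is a compact operator.} In
particular, $\cl K(\cl A)$ is a closed ideal and a C*-algebra of compact
operators. This consequence is all we need for Theorem \ref{main}.

Given an extension $0\to\cl K\to\cl A\to\cl C\to0$, let
$\sigma:\cl A\to M(\cl K)$ be the canonical *-homomorphism into the multiplier
algebra, so that $\sigma(a)k=ak$ and $k\sigma(a)=ka$ for $k\in\cl K$. The
\emph{Busby invariant} \cite{bus} is the map
$$\tau:\cl C=\cl A/\cl K\to M(\cl K)/\cl K,\qquad
\tau(a+\cl K)=\sigma(a)+\cl K.$$

\begin{theorem}[Anoussis, Katavolos and Todorov]\label{main}
For a C*-algebra $\cl A$, the following are equivalent:

(i) the projections of $\cl A$ generate $\cl A$, and $c(p,q)<1$ for all
$p,q\in\cl P(\cl A)$;

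(ii) the projections of $\cl Z(\cl A)$ generate $\cl Z(\cl A)$, and
$\cl A=\cl K(\cl A)+\cl Z(\cl A)$;

(iii) there is an extension $0\to\cl K\to\cl A\to\cl C\to0$ in which $\cl K$
is a C*-algebra of compact operators, $\cl C$ is abelian and generated by its
projections, and $\tau(\cl C)$ lies in the centre of $M(\cl K)/\cl K$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) Let $\cl Z_0$ be the C*-algebra generated by the central
projections of $\cl A$. The sum $\cl K(\cl A)+\cl Z_0$ of a closed ideal and
a C*-subalgebra is a C*-subalgebra. It contains $\cl P(\cl A)$ by Proposition
\ref{central}, so it equals $\cl A$. Consequently
$$\cl Z(\cl A)=(\cl K(\cl A)\cap\cl Z(\cl A))+\cl Z_0.$$
The first summand is a C*-algebra of compact operators. It is therefore
generated by its projections, which are central in $\cl A$. Hence
$\cl Z(\cl A)=\cl Z_0$.

\medskip

(ii)$\Rightarrow$(iii) Take $\cl K=\cl K(\cl A)$. Then $\cl C=\cl A/\cl K$ is
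the image of $\cl Z(\cl A)$, so it is abelian and generated by projections.
For $z\in\cl Z(\cl A)$, $m\in M(\cl K)$ and $k\in\cl K$ we have
$$\sigma(z)mk=z(mk)=(mk)z=m(kz)=m\sigma(z)k.$$
So $\sigma(z)$ is central in $M(\cl K)$, and $\tau(\cl C)$ is central in
$M(\cl K)/\cl K$.

\medskip

(iii)$\Rightarrow$(i) Represent $\cl K$ faithfully and non-degenerately by
compact operators on a Hilbert space $H$, so that
$$M(\cl K)=\{m\in\cl B(H): m\cl K\subseteq\cl K,\ \cl Km\subseteq\cl K\}.$$
Let $p\in\cl P(\cl A)$ and $x\in p^\perp\cl Ap$. Since $\cl C$ is abelian,
$x=xp-px$ lies in $\cl K$. Let $x=v|x|$ be its polar decomposition in
$\cl B(H)$. The contractions $u_n=x(|x|+1/n)^{-1}$ belong to $\cl K$, and
$u_n\to v$, $u_n^*\to v^*$ strongly. As every $k\in\cl K$ is compact,
$u_nk\to vk$ and $ku_n\to kv$ in norm. Thus $v\in M(\cl K)$.

The operators $v$ and $x$ have the same kernel, and their ranges have the
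same closure. So $x\sigma(p)=x$ and $\sigma(p)x=0$ give
$$v=v\sigma(p)-\sigma(p)v.$$
This commutator lies in $\cl K$, because $\tau(p+\cl K)$ is central. A compact
partial isometry has finite rank. Hence $x$ has finite rank and $\spec(x^*x)$
is finite. By Proposition \ref{corner}, $\cl A$ has the positive angle
property.

The C*-algebra generated by $\cl P(\cl A)$ contains $\cl K$. To see that it
is $\cl A$, it suffices to lift each projection $r\in\cl C$ to a projection
in $\cl A$, and the standard argument (cf.\ \cite{cal}) applies. Let
$a\in\cl A$ be a selfadjoint lift of $r$. Then $a^2-a\in\cl K$ has countable
spectrum, and hence so does $a$. Choose $t\in(0,1)\setminus\spec(a)$. The
characteristic function $\chi$ of $(t,\infty)$ is continuous on $\spec(a)$
and vanishes at $0$, so $\chi(a)$ is a projection in $\cl A$. Its image in
$\cl C$ is $\chi(r)=r$.
\end{proof}

\begin{remark}\label{rank}
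Let $\cl A$ be any C*-algebra, acting in Ylinen's representation. Then
\emph{$p\in\cl P(\cl A)$ makes a positive angle with every projection of
$\cl A$ if and only if $p=z+k$, with $z$ a central projection of $\cl A$ and
$k$ of finite rank.} Indeed, the projection $g$ of Proposition \ref{central}
is compact, and so has finite rank. Conversely, if $p=z+k$, then each
$x\in p^\perp\cl Ap$ equals $xp-px=xk-kx$. Thus $x$ has finite rank, and
Proposition \ref{corner} applies.
\end{remark}

\section{The Directed Set and Sublattice properties}

One says that $\cl A$ has the \emph{directed set property} if any two of its
finite-dimensional C*-subalgebras lie in a third, and the \emph{sublattice
property} if $p\wedge q$ and $p\vee q$ belong to $\cl A$ for all
$p,q\in\cl P(\cl A)$. The next result is contained in
\cite[Theorems 3.6 and 5.1]{akt}. For its last implication we follow the idea
of \cite[Proposition 3.1]{akt}.

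\begin{theorem}
For a C*-algebra $\cl A$, the following are equivalent:

(i) the positive angle property;

(ii) the directed set property;

(iii) the sublattice property.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) A finite-dimensional C*-algebra is spanned by finitely
many projections, so it is enough to show that any
$p_1,\dots,p_n\in\cl P(\cl A)$ generate a finite-dimensional algebra. Let
$\cl A$ act on $H$ in Ylinen's representation, and write $p_i=z_i+k_i$ as in
Remark \ref{rank}. The commuting projections $1,z_1,\dots,z_n$ generate a
finite-dimensional C*-algebra $\cl D$. The projection $r$ onto the
finite-dimensional space $\sum_i[\cl Dk_iH]$ commutes with $\cl D$, and
$k_i=rk_ir$ because $k_i$ is selfadjoint. Hence $\cl D+r\cl B(H)r$ is a
finite-dimensional *-algebra containing every $p_i$.

\smallskip

(ii)$\Rightarrow$(iii) Some finite-dimensional C*-subalgebra of $\cl A$
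contains $\bb Cp$ and $\bb Cq$. It then contains the spectral projection
$p\wedge q$ of $pqp$ and the range projection $p\vee q$ of $p+q$.

\smallskip

(iii)$\Rightarrow$(i) The positive contraction $a=pqp-p\wedge q$ lies in
$\cl A$, and $a^n\to0$ strongly on $H_u$. If $\|a\|=1$, the character of
$C^*(a)$ sending $a$ to $1$ extends to a state $\omega$ of $\cl A$ with
$\omega(a^n)=1$ for all $n$. This is impossible, since $\omega$ is given by a
vector of $H_u$. Therefore $c(p,q)^2=\|a\|<1$.
\end{proof}

\end{document}
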